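# Complete convergence without anticlustering: all limits for a given tail process, and the sharp mixing rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basrak and Tafro identified the limit of the time–space point process of a stationary regularly varying sequence under a mixing condition and an anticlustering condition. We drop anticlustering and determine exactly which limits can occur for each tail process. They are the processes obtained from the Basrak–Tafro limit by grouping and deleting whole clusters. We also give a necessary and sufficient condition for the Basrak–Tafro limit itself. Finally, we show that $\sum_j\rho(2^j)<\infty$ alone forces this limit, that this rate is sharp, and that no positive bound on the $\beta$-mixing coefficients restricts the limit at all.

## 1. Setting and known results

Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary, jointly regularly varying sequence in $\mathbb R^d$, with index $\alpha>0$ and tail process $Y$. Choose $a_n$ with $nP(|X_0|>a_n)\to1$. Put $M_n=\max_{1\le i\le n}|X_i|$ and
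$$N_n=\sum_{i=1}^n\delta_{(i/n,\,X_i/a_n)}\quad\text{on }[0,1]\times\mathbb O,\qquad \mathbb O=[-\infty,\infty]^d\setminus\{0\}.$$
Call an integer sequence $(r_n)$ *intermediate* if $r_n\to\infty$ and $k_n=\lfloor n/r_n\rfloor\to\infty$. The two standard hypotheses are as follows.

**(A′)** For every $f\in C_K^+([0,1]\times\mathbb O)$ we have $Ee^{-N_n(f)}-\Phi_n(f)\to0$, where
$$\Phi_n(f)=\prod_{k=1}^{k_n}E\exp\Big(-\sum_{i=1}^{r_n}f(kr_n/n,X_i/a_n)\Big).$$

**(AC)** For every $u>0$,
$$\lim_{m\to\infty}\limsup_{n\to\infty}P\Big(\max_{m\le|i|\le r_n}|X_i|>ua_n\ \Big|\ |X_0|>ua_n\Big)=0.$$

Let $\vartheta=P(\sup_{j<0}|Y_j|\le1)$. If $\vartheta>0$, let $Q$ have the law of $Y/\sup_j|Y_j|$ conditioned on this event, and put
$$N_{BT}=\sum_i\sum_j\delta_{(T_i,\,P_iQ_{ij})}.$$
Here $(T_i,P_i)$ are Poisson points with intensity $dt\,\vartheta\alpha y^{-\alpha-1}dy$, and the $Q_i$ are independent copies of $Q$, independent of these points. If $\vartheta=0$, put $N_{BT}=0$.

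The theorem of Basrak and Tafro [1] says that (A′) and (AC) imply $N_n\Rightarrow N_{BT}$. The strongest related results known to me are these.

* Basrak, Planinić and Soulier [2, Theorem 3.6] retain the order within clusters. They prove Poisson convergence of the point process of blocks, under (AC) and the analogue of (A′) for functionals of blocks. There are versions for random fields [3] and continuous time [4]; see also [5]. All assume anticlustering. Freitas, Freitas and Todd [6] use a different short-range condition, adapted to dynamical systems.
* Without a short-range condition, limits under mixing are Poisson cluster processes (Mori [7]). Their existence is equivalent to the convergence of growing blocks (Davis and Hsing [8]; see also [9]). These results do not relate the limit to $Y$. It is known that the extremal index $\theta$, if it exists, satisfies $\theta\le\vartheta$ [5, Lemma 7.5.4].
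* Local and global clustering can differ. This is shown by Smith's counterexample [10] and by the model of Bai, Kulik and Wang [11], whose limit is a thinned $N_{BT}$.
* Every cluster size distribution can occur [12], but that construction does not prescribe the tail process. Sequences with a prescribed tail process are constructed in [13], but there the limit cannot also be prescribed.

## 2. Results

### Clusters and groups

Write $B$ for the shift, $\|x\|=\sup_j|x_j|$, and $\ell_0$ for the set of sequences tending to zero in both directions.

The *tail measure* $\tau$ (see [14, Section 1]) is a $\sigma$-finite, shift-invariant measure on $(\mathbb R^d)^{\mathbb Z}\setminus\{0\}$ with $\tau(c\,\cdot)=c^{-\alpha}\tau$. Its restriction to $\{|x_0|>1\}$ is the law of $Y$. It is characterized by
$$nE\phi(X/a_n)\to\tau(\phi)\tag{1}$$
for all *local test functions* $\phi$. These are the bounded Lipschitz functions of $(x_0,\dots,x_h)$ that vanish when $\max_{0\le j\le h}|x_j|\le u$, for some $h\ge0$ and $u>0$.

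A *cluster* is a nonzero element of $\ell_0$ modulo shifts. With the metric $\inf_k\|x-B^ky\|$, clusters form a Polish space $\mathbb K$ [2]. The *cluster measure* $\nu$ is the image in $\mathbb K$ of the restriction of $\tau$ to those $x\in\ell_0$ whose norm is first attained at time $0$. Lemma 4 below gives
$$\nu=\vartheta\int_0^\infty P(yQ\in\cdot)\,\alpha y^{-\alpha-1}dy .$$

A *group* is a nonzero point measure $\xi$ on $\mathbb K$ with finitely many atoms of norm greater than $u$, for each $u>0$. Atoms are always counted with multiplicity. Let $\mathbb G$ be the space of groups, and let $\|\xi\|$ be the largest norm of an atom of $\xi$.

**Definition.** A measure $\Lambda$ on $\mathbb G$ is *admissible* if
$$I\Lambda:=\int\xi\,\Lambda(d\xi)\le\nu .$$
For $a>0$ define $\Lambda^a$ by $\Lambda^a(G)=a^\alpha\int G(\xi/a)\,\Lambda(d\xi)$, where $\xi/a$ is obtained by dividing each atom by $a$. Call $\Lambda$ *homogeneous* if $\Lambda^a=\Lambda$ for all $a$.

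Given an admissible $\Lambda$, take Poisson points $(T_i,\xi_i)$ on $[0,1]\times\mathbb G$ with intensity $dt\otimes\Lambda$, and put
$$N_\Lambda=\sum_i\ \sum_{x\in\xi_i}\ \sum_{j:\,x_j\ne0}\delta_{(T_i,x_j)} .$$
Identifying a cluster with a group of one atom gives $N_\nu=N_{BT}$.

### Statements

Let $\beta(n)$ and $\rho(n)$ be the absolute regularity and maximal correlation coefficients between $\sigma(X_t:t\le0)$ and $\sigma(X_t:t\ge n)$. If either tends to zero, then (A′) holds for some intermediate sequence; see Section 4.3.

**Theorem 1 (all limits).**

**(a)** Assume only (A′). Then every subsequence of $(N_n)$ has a further subsequence that converges to $N_\Lambda$ for some admissible $\Lambda$. If the whole sequence converges, $\Lambda$ can be chosen homogeneous.

Conversely, let $Y$ be the tail process of any stationary regularly varying sequence, and let $b(n)>0$ be any nonincreasing sequence.

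**(b)** For every homogeneous admissible $\Lambda$ there is a stationary regularly varying sequence with tail process $Y$, with $\beta(n)\le b(n)$ for all $n\ge1$, and with $N_n\Rightarrow N_\Lambda$.

**(c)** There is a single sequence with this tail process and this mixing bound for which every $N_\Lambda$, with $\Lambda$ admissible, is a subsequential limit of $(N_n)$.

For the next theorem, pad finite blocks with zeros and define the following measure on $\mathbb K$:
$$\nu_{n,r}=\frac nr\,P\big((X_1,\dots,X_r)/a_n\in\cdot\big).$$

**Theorem 2 (necessary and sufficient condition).** We have $N_n\Rightarrow N_{BT}$ if and only if (A′) holds for some intermediate sequence and
$$\limsup_{n\to\infty} P(M_n\le a_n)\le e^{-\vartheta}.\tag{E}$$
In that case, for every intermediate sequence, (A′) holds, $\nu_{n,r_n}\to\nu$ vaguely, and (AC) is equivalent to $P(Y\in\ell_0)=1$.

**Theorem 3 (sharp mixing rate).**

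**(a)** If $\sum_j\rho(2^j)<\infty$, then $N_n\Rightarrow N_{BT}$, $\vartheta>0$, and (AC) holds for every intermediate sequence. If also $d=1$ and $\alpha<2$, then $a_n^{-1}\sum_{i\le n}X_i$, suitably centred, converges to an $\alpha$-stable law, possibly degenerate.

**(b)** Let $q(n)>0$ be nonincreasing with $\sum_jq(2^j)=\infty$. Suppose that, for some $m\ge1$, $Y_j=0$ a.s. whenever $|j|\ge m$. Then the sequences in Theorem 1(b) and (c) can be chosen to satisfy, in addition, $\rho(n)\le q(n)$ for all $n\ge m$.

### Consequences

1. Taking $\Lambda=c\nu$ with $0\le c\le1$ shows that every tail process is compatible with every extremal index in $[0,\vartheta]$.

2. Let $Y$ be the tail process of a positive iid sequence, so that $m=1$. Consider a limit of Mori's form $\sum_{i,j}\delta_{(T_i,P_i\eta_{ij})}$, with Poisson intensity $dt\,\theta\alpha y^{-\alpha-1}dy$ and $\eta_{ij}\ge0$. Here $I\Lambda=\big(\theta E\sum_j\eta_{1j}^\alpha\big)\nu$. So the necessary inequality $\theta E\sum_j\eta_{1j}^\alpha\le1$ of [8, Theorem 2.6] is the only constraint. This remains true if one requires $\rho(n)\le1/\log(n+2)$ and $\beta(n)\le e^{-n^2}$.

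3. Other tail processes do impose further constraints. Take that of $\max(Z_t,Z_{t-1})$ with $Z_t$ iid Pareto. Under (A′), every atom of every limit then has even multiplicity.

4. Theorem 2 covers sequences outside the scope of [1]. A fair mixture of an iid Pareto sequence and a constant Pareto sequence has $\vartheta=P(Y\in\ell_0)=1/2$. For this $Y$, Theorem 1(b) gives a $\beta$-mixing sequence with $N_n\Rightarrow N_{BT}\ne0$, although (AC) fails for every $(r_n)$.

5. The proof of [2, Theorem 3.6] uses (AC) only through $\nu_{n,r_n}\to\nu$. Hence (A′) and (E) can replace (AC) in that order-preserving theorem too.

## 3. Blocks and compactness

A *test function* on $\mathbb K$ or $\mathbb G$ is a bounded continuous function that vanishes where the norm is at most some $u>0$. Vague convergence means convergence of the integrals of test functions. The space $\mathbb G$ carries the vague topology of measures on $\mathbb K$. It is Polish, and $\xi\mapsto\|\xi\|$ is continuous, also at the zero measure.

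We use the standard facts from [15, Chapter 4]. Vague convergence is metrizable and obeys the portmanteau theorem. On $\mathbb K$ it can be checked with Lipschitz test functions. A family of measures is relatively compact if and only if, for each $u>0$, its restrictions to $\{\|\cdot\|>u\}$ are uniformly bounded and tight.

For any countable family $v$ of vectors, such as all the coordinates of a cluster or of a group, write
$$e_u(v)=\#\{z\in v:|z|>u\},\qquad G_f(v)=\int_0^1\Big(1-e^{-\sum_{z\in v}f(t,z)}\Big)dt .$$
Whenever $f\in C_K^+([0,1]\times\mathbb O)$ is given, $u>0$ is chosen so that $f(t,z)=0$ for $|z|\le u$. We write $\operatorname{mod}_f$ for the modulus of continuity of $f$ in $t$, uniformly in $z$.

The function $G_f$ is a test function on both $\mathbb K$ and $\mathbb G$. Indeed, $x\mapsto\sum_jf(t,x_j)$ is continuous on $\mathbb K$, and truncating it at height $R$ changes $G_f$ by at most $e^{-R}$. The Laplace formula for Poisson processes gives
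$$Ee^{-N_\Lambda(f)}=e^{-\Lambda(G_f)}.\tag{2}$$

Put $H_\phi(x)=\sum_{k\in\mathbb Z}\phi(B^kx)$. Decomposing according to the time of the first maximum gives, for measurable $\phi\ge0$,
$$\nu(H_\phi)=\int_{\ell_0}\phi\,d\tau\le\tau(\phi).\tag{3}$$
In particular, $\nu(e_u)=u^{-\alpha}P(Y\in\ell_0)$. Also, for admissible $\Lambda$, the intensity of $N_\Lambda$ is at most $dt\otimes\tau(x_0\in\cdot)$. So $N_\Lambda$ is locally finite and a.s. has no atom at a prescribed time or of a prescribed norm.

The next lemma extends [14, Lemma 4.1], which assumes $Y\in\ell_0$ a.s.

**Lemma 4.** Let $A_u=\{x:\sup_{j<0}|x_j|\le u<|x_0|\}$. Then $\tau(A_u\setminus\ell_0)=0$, and the restriction of $\nu$ to $\{\|x\|>u\}$ is the image of $\tau|_{A_u}$. In particular, $\nu(\|x\|>u)=\vartheta u^{-\alpha}$. For each intermediate $(r_n)$ there are integers $l_n\to\infty$ with $l_n=o(r_n)$ and $\nu_{n,l_n}\to\nu$.

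*Proof.* The shifts of $A_u$ are disjoint. Therefore, for every $v>0$,
$$\int_{A_u}e_v\,d\tau=\sum_j\tau\big(B^jA_u\cap\{|x_0|>v\}\big)\le v^{-\alpha}.$$
This proves $\tau(A_u\setminus\ell_0)=0$. A cluster of norm greater than $u$ has exactly one representative in $A_u$, so the description of $\nu$ follows from (3).

For fixed $l$, (1) gives $\nu_{n,l}\to\nu_l:=l^{-1}\tau((x_1,\dots,x_l)\in\cdot)$. Let $F$ be a test function vanishing on $\{\|x\|\le u\}$. Decomposing at the first exceedance of $u$ gives
$$\nu_l(F)=\frac1l\sum_{j=1}^l\int F(x_{1-j},\dots,x_{l-j})\,\mathbf 1\Big\{\max_{1-j\le i<0}|x_i|\le u<|x_0|\Big\}\,d\tau .$$
These integrals are uniformly bounded. By dominated convergence they tend to $\int_{A_u}F\,d\tau=\nu(F)$ when both $j$ and $l-j$ tend to infinity. Thus $\nu_l\to\nu$, and a diagonal argument gives $(l_n)$. ∎

**Lemma 5.** If $I\Lambda_n\le\nu_n'$ and $\nu_n'\to\nu$ vaguely, then $(\Lambda_n)$ is vaguely relatively compact and its limit points are admissible.

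*Proof.* We have $\Lambda_n(\|\xi\|>u)\le\nu_n'(\|x\|>u)$, which is bounded in $n$. Given $\varepsilon>0$, choose compact sets $C_i\subset\mathbb K$ and numbers $c_i$ such that, for all $n$ and $i$,
$$\nu_n'(\{\|x\|>1/i\}\setminus C_i)\le\varepsilon2^{-i},\qquad \nu_n'(\|x\|>1/i)\le\varepsilon2^{-i}c_i .$$
Let $\mathcal C$ be the set of point measures that, for every $i$, have at most $c_i$ atoms of norm greater than $1/i$, all lying in $C_i$. The set $\mathcal C$ is relatively compact, so $\overline{\mathcal C}\cap\{\|\xi\|\ge u\}$ is compact in $\mathbb G$. Markov's inequality gives $\Lambda_n(\mathcal C^c)\le2\varepsilon$. This proves relative compactness.

Suppose $\Lambda_n\to\Lambda$ along a subsequence, and let $F\ge0$ be a test function on $\mathbb K$. Then $\xi(F)\wedge R$ is a test function on $\mathbb G$, so $\int\xi(F)\wedge R\,d\Lambda\le\nu(F)$. Letting $R\to\infty$ gives $I\Lambda\le\nu$. ∎

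We now split a long block into separate profiles, in the spirit of concentration compactness (cf. [16]). Fix $(r_n)$ and take $(l_n)$ from Lemma 4. Split $(X_1,\dots,X_{r_n})/a_n$ into $\lfloor r_n/l_n\rfloor$ *short blocks* of length $l_n$ and a remainder. Let $\Xi_n$ be the point measure of the nonzero short blocks, and put
$$\Lambda_n=\frac n{r_n}P(\Xi_n\in\cdot)\quad\text{on }\mathbb G .$$
Then $I\Lambda_n\le\nu_{n,l_n}$ and $I\Lambda_n\to\nu$. The remainder exceeds any fixed positive level with probability $O(l_n/n)=o(r_n/n)$.

We claim that
$$-\log\Phi_n(f)=\nu_{n,r_n}(G_f)+o(1)=\Lambda_n(G_f)+o(1).\tag{4}$$
Write the $k$th factor of $\Phi_n(f)$ as $1-z_n(kr_n/n)$, where $z_n(t)=E[1-\exp(-\sum_{i\le r_n}f(t,X_i/a_n))]$. Since $r_nP(|X_0|>ua_n)=O(1/k_n)$, we have
$$0\le z_n\le C/k_n,\qquad |z_n(t)-z_n(s)|\le C\operatorname{mod}_f(|t-s|)/k_n .$$
Hence $-\log\Phi_n(f)=(n/r_n)\int_0^1z_n(t)\,dt+o(1)$, which is the first equality in (4). Discarding the remainder gives the second.

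**Lemma 6.** If
$$\liminf_{n\to\infty}\frac n{r_n}P(M_{r_n}>ua_n)\ge\vartheta u^{-\alpha}\qquad\text{for all }0<u<1,\tag{5}$$
then $\nu_{n,r_n}\to\nu$. Consequently $\Phi_n(f)\to Ee^{-N_{BT}(f)}$.

*Proof.* Let $F$ be 1-Lipschitz, with $|F|\le1$ and $F=0$ on $\{\|x\|\le u\}$. Fix $0<\delta<\min(u,1)$. Let $Z_v$ count the short blocks of norm greater than $v$.

By Lemma 4, $(n/r_n)EZ_v\to\vartheta v^{-\alpha}$. By (5), $\liminf(n/r_n)P(Z_\delta\ge1)\ge\vartheta\delta^{-\alpha}$. Therefore
$$E[Z_\delta;Z_\delta\ge2]\le2\big(EZ_\delta-P(Z_\delta\ge1)\big)=o(r_n/n).$$
The difference $|F((X_1,\dots,X_{r_n})/a_n)-\Xi_n(F)|$ is always at most $1+Z_\delta$. If $Z_\delta\le1$ and the remainder has norm at most $\delta$, it is at most $\delta Z_u$. Thus
$$\limsup_n|\nu_{n,r_n}(F)-I\Lambda_n(F)|\le\delta\vartheta u^{-\alpha}.$$
Let $\delta\to0$. The last assertion follows from (2) and (4). ∎

## 4. The limit theorems

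### 4.1. Proof of Theorem 1(a)

By Lemma 5, each subsequence has a further subsequence along which $\Lambda_n\to\Lambda$, with $\Lambda$ admissible. Along it, (A′), (4) and (2) give $Ee^{-N_n(f)}\to Ee^{-N_\Lambda(f)}$. So $N_n\Rightarrow N_\Lambda$ along that subsequence.

Now suppose the whole sequence converges to $N_\Lambda$. For $f$ not depending on time, put $\psi(f)=\Lambda(G_f)$. By (2) and Fubini's theorem, $\psi$ determines the law of $N_\Lambda$. For $0<t<1$,
$$E\exp\Big(-\sum_{i\le nt}f(X_i/a_n)\Big)\to e^{-t\psi(f)}.$$
Since $a_{\lfloor nt\rfloor}/a_n\to t^{1/\alpha}$, the convergence of $N_{\lfloor nt\rfloor}$ shows that the same limit equals $\exp(-\psi(f(t^{1/\alpha}\cdot)))$. Hence $\psi(f(c\,\cdot))=c^\alpha\psi(f)$ for $c<1$, and so for all $c>0$. Every $\Lambda^a$ is therefore admissible and has the same $\psi$.

The same is true of the averages $\bar\Lambda_T=T^{-1}\int_0^T\Lambda^{e^s}ds$. By Lemma 5 they have an admissible limit point as $T\to\infty$, again with the same $\psi$. For every test function $G$ and every $a>0$ we have $\bar\Lambda_T^a(G)-\bar\Lambda_T(G)=O(1/T)$. So the limit point is homogeneous. ∎

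### 4.2. Proof of Theorem 2

*Sufficiency.* Assume (A′) and (E). Take any subsequence along which $\Lambda_n\to\Lambda$, so that $N_n\Rightarrow N_\Lambda$ along it. For $0<u<1$ and $t=u^\alpha$,
$$P(M_{\lfloor nt\rfloor}\le ua_n)\to\exp\big(-t\Lambda(\|\xi\|>u)\big).$$
Since $a_{\lfloor nt\rfloor}\sim ua_n$, a union bound shows that the left side is $P(M_{\lfloor nt\rfloor}\le a_{\lfloor nt\rfloor})+o(1)$. So (E) gives $\Lambda(\|\xi\|>u)\ge\vartheta u^{-\alpha}$.

Now $(n/r_n)P(M_{r_n}>ua_n)\ge\Lambda_n(\|\xi\|>u)$, and $\{\|\xi\|>u\}$ is open. Thus (5) holds along the subsequence. By Lemma 5 it holds along the whole sequence. Lemma 6 and (A′) give $N_n\Rightarrow N_{BT}$.

*Necessity.* Suppose $N_n\Rightarrow N_{BT}$. For $0<t\le1$ and $u>0$,
$$P(M_{\lfloor nt\rfloor}>ua_n)\to1-e^{-t\vartheta u^{-\alpha}}.$$
This includes (E). For any intermediate sequence, the left side is at most $\lceil nt/r_n\rceil P(M_{r_n}>ua_n)$. Divide by $t$, let $n\to\infty$ and then $t\to0$. This gives (5). Lemma 6 then gives both $\nu_{n,r_n}\to\nu$ and (A′).

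*Anticlustering.* Condition (AC) implies $Y\in\ell_0$ a.s. [17, Proposition 4.2]. Conversely, suppose $Y\in\ell_0$ a.s. and $N_n\Rightarrow N_{BT}$. Put
$$e_{u,m}(x)=\#\Big\{j:\sup_{|i-j|\ge m}|x_i|\le u<|x_j|\Big\}.$$
This function is bounded by $m$, is $\nu$-a.e. continuous, and increases to $e_u$ as $m\to\infty$. Counting indices in the middle third of a block of length $3r_n$ gives
$$\frac n3P\Big(|X_0|>ua_n,\max_{m\le|i|\le r_n}|X_i|>ua_n\Big)\le\nu_{n,3r_n}(e_u-e_{u,m})\to u^{-\alpha}-\nu(e_{u,m}).$$
Here we used $\nu_{n,3r_n}(e_u)=nP(|X_0|>ua_n)$ and $\nu_{n,3r_n}\to\nu$. Since $\nu(e_u)=u^{-\alpha}$, the limit tends to zero as $m\to\infty$. ∎

### 4.3. Proof of Theorem 3(a)

We first recall why mixing gives (A′). Two $[0,1]$-valued variables, measurable with respect to a past and a future at distance $l$, have covariance at most $\epsilon(l)=\min(\beta(l),\rho(l))$ in absolute value. Take $l=\lfloor\sqrt n\rfloor$. Choose powers of two $r_n$ such that $k_n\to\infty$ and $k_n(\epsilon(l)+l/n)\to0$.

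Delete the last $l$ terms of each block, and the final incomplete block. The expected number of deleted exceedances of $ua_n$ tends to zero. Freezing the time argument within blocks costs $O(\operatorname{mod}_f(r_n/n))$. Factorizing the expectation then costs at most $k_n\epsilon(l)$. This proves (A′).

Next we prove (5) by a doubling argument modelled on Ibragimov's [18]. Put
$$p=P(|X_0|>ua_n),\qquad c_{n,j}=n2^{-j}P(M_{2^j}>ua_n).$$
Let $E_1$ and $E_2$ be the events that $ua_n$ is exceeded in $[1,2^j]$ and in $(2^j,2^{j+1}]$, respectively. Deleting the first $l=2^{\lfloor j/2\rfloor}$ terms of the second interval gives
$$P(E_1\cap E_2)\le lp+\rho(l)2^jp+(2^jp)^2 .$$
Hence
$$c_{n,j}-c_{n,j+1}=n2^{-j-1}P(E_1\cap E_2)\le np\big(2^{-j/2}+\rho(2^{\lfloor j/2\rfloor})+2^jp\big).$$
Sum over $i\le j<\log_2r_n$, and use $np\to u^{-\alpha}$ and $r_np\to0$. With $\nu_l$ as in the proof of Lemma 4,
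$$\liminf_n\frac n{r_n}P(M_{r_n}>ua_n)\ge\nu_{2^i}(\|x\|>u)-u^{-\alpha}\sum_{j\ge i}\big(2^{-j/2}+\rho(2^{\lfloor j/2\rfloor})\big).$$
Letting $i\to\infty$ gives (5). Lemma 6 and (A′) now give $N_n\Rightarrow N_{BT}$.

The remaining claims use the classical inequality [18, 19]: if $\sum_j\rho(2^j)<\infty$, there is a constant $C$ such that
$$\operatorname{Var}\sum_{i=1}^kg(X_i)\le Ck\operatorname{Var}g(X_0)\tag{6}$$
for all $k$ and all $g$ with $g(X_0)\in L^2$.

Take $g(z)=\mathbf 1\{|z|>ua_n\}$, multiply by $n/k$, and let first $n$ and then $k$ tend to infinity. This gives $\int_{\{|x_0|>u\}}e_u\,d\tau\le Cu^{-\alpha}$ for every $u$. So $Y\in\ell_0$ a.s. Then $\nu\ne0$ by (3), which means $\vartheta>0$, and (AC) follows from Theorem 2.

Finally let $d=1$. By [8, Theorem 3.1], the point process convergence implies the stable limit if $\alpha<1$. For $1\le\alpha<2$ it does so provided the centred sums $a_n^{-1}\sum_{i\le n}X_i\mathbf 1\{|X_i|\le\varepsilon a_n\}$ vanish in probability as $n\to\infty$ and then $\varepsilon\to0$. As in [20], (6) and Karamata's theorem bound the upper limit of their variance by $C'\varepsilon^{2-\alpha}$. ∎

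## 5. The construction: proof of Theorem 1(b) and (c)

We place the clusters of each group far apart from one another. The tail process then sees them separately, while $N_n$ sees them at a single time. The unused part of $\tau$ is packed into long, rare repetitions, which the limit of $N_n$ does not see.

We may assume $b\le1$ and $q\le1$. If no bound on $\rho$ is wanted, take $q\equiv1$ and $m=1$ in (10) below. This section makes no assumption on $Y$.

### Step 1. Finite approximations

For $L\ge1$, an *$L$-word* is a sequence supported in $[0,2L]$ that is either zero or nonzero at time $0$. An *$L$-label* is a tuple $\mathbf w=(w^1,\dots,w^L)$ of $L$-words, not all zero. Put $\|\mathbf w\|=\max_k\|w^k\|$ and $H_\phi(\mathbf w)=\sum_kH_\phi(w^k)$. Note that $e_u(\mathbf w)\le3L^2$.

For a cluster $x$, form the word $T_Lx$ by keeping the coordinates within distance $L$ of the first maximum, and shifting the first nonzero one to time $0$. Put $T_L0=0$.

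List the atoms $x^1,x^2,\dots$ of a group by decreasing norm, and pad the list with zeros. Break ties by a fixed Borel linear order on the shapes $x/\|x\|$. For admissible $\Lambda$, define
$$\tau_1(\phi)=\int\sum_{k\le L}H_\phi(x^k)\,\Lambda(d\xi),\qquad\tau_2=\tau-\tau_1 .$$
By (3), $\tau_1\le\tau$. So both are nonnegative shift-invariant measures.

Let $\lambda_L[\Lambda]$ be the sum of the following two measures on $L$-labels:

* the image of $\Lambda$ under $\xi\mapsto(T_Lx^1,\dots,T_Lx^L)$;
* $L^{-2}$ times the image of $\tau_2$ under $x\mapsto(w,\dots,w)$, where $w$ is $(x_1,\dots,x_L)$ shifted to be a word. The zero tuple is discarded.

The construction commutes with scaling, that is, $\lambda_L[\Lambda]^a=\lambda_L[\Lambda^a]$. Also
$$\lambda_L[\Lambda](e_u)\le\tau_1(|x_0|>u)+\tau_2(|x_0|>u)=u^{-\alpha}.\tag{7}$$
We claim that, as $L\to\infty$, *uniformly over admissible $\Lambda$*,
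$$\lambda_L[\Lambda](H_\phi)\to\tau(\phi)\quad\text{for each local test function }\phi,\tag{8}$$
$$\lambda_L[\Lambda](G_f)-\Lambda(G_f)\to0\quad\text{for each }f\in C_K^+([0,1]\times\mathbb O).\tag{9}$$

For (8), the contribution of the first measure differs from $\tau_1(\phi)$ by at most $\int|H_\phi(T_Lx)-H_\phi(x)|\,\nu(dx)$. This tends to zero by dominated convergence, since $|H_\phi|\le(h+1)\|\phi\|_\infty e_u$.

The second measure contributes $L^{-1}\int H_\phi(x_1,\dots,x_L)\,d\tau_2$. Each of the $L-h$ windows inside $[1,L]$ has integral $\tau_2(\phi)$. Each of the at most $2h$ other windows meeting $[1,L]$ has integral at most $(h+1)\|\phi\|_\infty u^{-\alpha}$ in absolute value. So the contribution is $\tau_2(\phi)+O(1/L)$.

For (9), recall that $0\le G_f\le1$ and that $G_f$ depends only on coordinates of norm greater than $u$. The groups with more than $L$ atoms of norm greater than $u$ have $\Lambda$-measure at most $u^{-\alpha}/L$. So the contribution of the first measure differs from $\Lambda(G_f)$ by at most
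$$u^{-\alpha}/L+\nu\{x:e_u(T_Lx)\ne e_u(x)\}\to0 .$$
The second measure contributes at most $L^{-2}\cdot Lu^{-\alpha}$. This proves the claim.

### Step 2. Gaps and weights

At level $L$, let the *gap* $D\ge3L$ be an integer random variable with hazard rate
$$\gamma_L(r)=P(D=r\mid D\ge r)=\frac{q(Lr+m)}{\pi L^3r},\qquad r\ge3L.\tag{10}$$
Set $\gamma_L(r)=0$ for $r<3L$. By Cauchy condensation, $\sum_jq(2^j)=\infty$ implies $\sum_r\gamma_L(r)=\infty$. Hence $D<\infty$ a.s. This is the only use of the divergence of the series.

Choose an integer $R_L\ge3L$ with $P(D>R_L)\le L^{-2}$, and put $S_L=LR_L$. Then choose positive integers $n_0<n_1<\cdots$ such that, for $L\ge1$,
$$\frac{3LS_L}{n_{L-1}}\le2^{-L}b(S_L),\qquad\log\frac{n_L}{n_{L-1}}\ge2^L.\tag{11}$$
These choices depend only on $b$, $q$ and $m$.

Let $\chi_L(y)$ equal $1$ at $y=n_L$, vanish outside $(n_{L-1},n_{L+1})$, and be linear in $\log y$ on the two intervening intervals. Then
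$$\sum_{L\ge1}\chi_L(y)=1\quad(y\ge n_1),\qquad|\chi_L(y)-\chi_L(y')|\le2^{-L}|\log(y/y')| .$$

Fix *any* sequence $(\Gamma_L)$ of admissible measures. Put $a_n=n^{1/\alpha}$ and
$$\kappa_L(d\mathbf w)=\chi_L(\|\mathbf w\|^\alpha)\,\lambda_L[\Gamma_L](d\mathbf w),\qquad\lambda_{L,n}=\lambda_L[\Gamma_L^{a_n}] .$$
By (7), $\kappa_L$ has total mass at most $1/n_{L-1}$.

If functions $H_{L,n}$ on $L$-labels satisfy $|H_{L,n}|\le Ce_u$, with $C$ and $u$ fixed, then
$$n\sum_L\int H_{L,n}(\mathbf w/a_n)\,\kappa_L(d\mathbf w)=\sum_L\chi_L(n)\,\lambda_{L,n}(H_{L,n})+o(1).\tag{12}$$
Indeed, the $L$th term on the left equals $\int\chi_L(n\|\mathbf w\|^\alpha)H_{L,n}\,d\lambda_{L,n}$. It differs from the $L$th term on the right by at most
$$3CL^2\,2^{-L}\alpha\int_{\{\|\mathbf w\|>u\}}\big|\log\|\mathbf w\|\big|\,d\lambda_{L,n}\le C'L^22^{-L},$$
because $\lambda_{L,n}(\|\mathbf w\|>z)\le z^{-\alpha}$ for all $z$ by (7). For fixed $L$, both terms vanish once $n\min(1,u^\alpha)\ge n_{L+1}$. Dominated convergence proves (12).

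### Step 3. The process and its β-mixing rate

A *train* consists of a level $L$, an $L$-label $\mathbf w$, and integer positions $p_1<\dots<p_L$. Define a measure $\mu$ on trains by summing over $L$ the product of the following:

* $\kappa_L$ for the label;
* counting measure on $\mathbb Z$ for $p_1$;
* the law of independent level-$L$ gaps $D_k=p_{k+1}-p_k$.

Using any other $p_k$ in place of $p_1$ gives the same measure.

Cut each train at every gap greater than $R_L$. Each resulting *piece* $\omega$ records $L$, $\mathbf w$, an interval $J$ of indices, and the positions $(p_k)_{k\in J}$. It carries the sequence
$$\omega_t=\sum_{k\in J}w^k_{t-p_k}.$$
The words in this sum have disjoint supports. If $p$ is the first position of the piece, its sequence is supported in $[p,p+S_L)$.

Put $\hat\mu=\int\sum_{\text{pieces }\omega}\delta_\omega\,d\mu$, and let $\Pi$ be a Poisson process of pieces with intensity $\hat\mu$. Define $X_t$ to be the vector of largest norm among the $\omega_t$, $\omega\in\Pi$. Break ties lexicographically, and put $X_t=0$ if there is no nonzero value.

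The level-$L$ pieces with first position in $(t-S_L,t]$ have measure at most
$$LS_L/n_{L-1}\le2^{-L}b(S_L)/3 .$$
So only finitely many pieces contribute at each time, and $X$ is well defined and stationary.

A piece that is nonzero both at some time $t\le0$ and at some time $t\ge n$ has $S_L>n$ and first position in $(-S_L,0]$. Such pieces have total measure at most $b(n)/3$. Deleting them makes the past and the future independent. The deletion changes their joint law, and each of the two marginal laws, by at most $b(n)/3$ in total variation. Hence $\beta(n)\le b(n)$.

### Step 4. The tail measure is τ

By (12) and (7), $\hat\mu(|\omega_0|>\delta a_n)=O(1/n)$ for each $\delta>0$.

Let $\phi$ be a local test function with parameters $h$ and $u$. With $E$ denoting expectation over the gaps, put
$$H_L(\mathbf w)=\sum_{p_1\in\mathbb Z}E\sum_{\text{pieces }\omega}\phi(\omega).$$
Then $|H_L|\le(h+1)\|\phi\|_\infty e_u$. For $L>h$, no window of length $h+1$ meets two words, so $H_L=H_\phi$. The levels with $\chi_L(n)>0$ tend to infinity with $n$. Thus (12) and (8) give
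$$nE\sum_{\omega\in\Pi}\phi(\omega/a_n)\to\tau(\phi).$$

Fix $0<\delta<u$. Let $Z_v$ count the pieces of $\Pi$ that exceed $va_n$ somewhere in $[0,h]$. It is Poisson with mean $O(1/n)$, so $E[1+Z_\delta;Z_\delta\ge2]=O(n^{-2})$. The difference
$$\Big|\phi(X/a_n)-\sum_{\omega\in\Pi}\phi(\omega/a_n)\Big|$$
is always at most $\|\phi\|_\infty(1+Z_\delta)$. On $\{Z_\delta\le1\}$ it is at most $2\delta\operatorname{Lip}(\phi)Z_u$. Letting $n\to\infty$ and then $\delta\to0$ proves (1). So $X$ is regularly varying with tail process $Y$, and $nP(|X_0|>a_n)\to1$.

### Step 5. The point process

The probability that two pieces exceed $ua_n$ at the same time in $[1,n]$ is $O(1/n)$. Outside this event,
$$N_n(f)=\sum_{\omega\in\Pi}\sum_{t=1}^nf(t/n,\omega_t/a_n).$$
The Laplace formula therefore gives
$$Ee^{-N_n(f)}=\exp\Big(-n\sum_L\int\Psi_{L,n}(\mathbf w/a_n)\,\kappa_L(d\mathbf w)\Big)+o(1),$$
where
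$$\Psi_{L,n}(\mathbf w)=E\,\frac1n\sum_{p_1\in\mathbb Z}\ \sum_{\text{pieces }\omega}\Big(1-e^{-\sum_{t=1}^nf(t/n,\omega_t)}\Big).$$
Both $G_f(\mathbf w)$ and the quantity under this expectation lie in $[0,\|f\|_\infty e_u(\mathbf w)]$.

With probability at least $1-1/L$ the train is not cut. In that case, write the normalized sum over $p_1$ as an integral over $s\in\mathbb R$, with $p_1=\lceil ns\rceil$. Every nonzero entry then has rescaled time in $[s,s+S_L/n]$. Allowing for the two ends of $[0,1]$, we obtain
$$|\Psi_{L,n}-G_f|\le e_u\cdot\Big(\frac{\|f\|_\infty}L+\frac{2\|f\|_\infty S_L}n+\operatorname{mod}_f(S_L/n)\Big).$$
If $\chi_L(n)>0$, then $S_L/n\le1/L$ by (11). So (12), (7) and (9) yield
$$Ee^{-N_n(f)}=\exp\Big(-\sum_L\chi_L(n)\,\Gamma_L^{a_n}(G_f)\Big)+o(1).\tag{13}$$

For part (b), take $\Gamma_L=\Lambda$ for all $L$. By homogeneity, the right side of (13) tends to $e^{-\Lambda(G_f)}$. Hence $N_n\Rightarrow N_\Lambda$.

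For part (c), Lemma 5 shows that the admissible measures form a compact metrizable space. Choose a sequence $(\Delta_L)$ in it that has every admissible measure as a limit point, and take $\Gamma_L=\Delta_L^{1/a_{n_L}}$. At $n=n_L$, the right side of (13) is $e^{-\Delta_L(G_f)}+o(1)$. So every $N_\Lambda$ is a subsequential limit. ∎

## 6. Maximal correlation: proof of Theorem 3(b)

Suppose $Y_j=0$ a.s. for $|j|\ge m$. By homogeneity and shift invariance, $\tau$-a.e. sequence has support of diameter less than $m$. So almost all words in Section 5 are supported in $[0,m-1]$. Fix $n\ge m$ and put $n'=n-m+1\ge1$.

The *past view* of a piece consists of $L$, $\mathbf w$, and its pairs $(k,p_k)$ with $p_k\le0$. Its *future view* consists of $L$, $\mathbf w$, and its pairs $(k,p_k)$ with $p_k\ge n'$. A view with no pairs is called empty. The nonempty past views determine $(X_t)_{t\le0}$, and the nonempty future views determine $(X_t)_{t\ge n}$.

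Let $\mathcal H_-$ and $\mathcal H_+$ be the closed subspaces of $L^2(\hat\mu)$ consisting of the functions of the respective view that vanish when that view is empty.

**Lemma 7.** For $U\in\mathcal H_-$ and $V\in\mathcal H_+$, we have $|\langle U,V\rangle|\le q(n)\|U\|_2\|V\|_2$.

*Proof.* We may assume $U,V\ge0$. In a train, let $k$ be the last index with $p_k\le0$, and let $l$ be the first index with $p_l\ge n'$. Let $\tilde U$ be the value of $U$ on the piece containing $k$, and $\tilde V$ the value of $V$ on the piece containing $l$. Each is zero if its index does not exist.

A piece with two nonempty views contains both $k$ and $l$. Therefore
$$\langle U,V\rangle\le\int\tilde U\tilde V\,d\mu,\qquad\int\tilde U^2d\mu\le\|U\|_2^2,\qquad\int\tilde V^2d\mu\le\|V\|_2^2 .$$
By Cauchy–Schwarz, it suffices to prove the bound for $\tilde U$ and $\tilde V$ with $L$ and $\mathbf w$ fixed. Integrals below are over the positions.

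Write $p_k=-s$ and $p_l=t$, with $s\ge0$ and $t\ge n'$. Given $(k,s)$, the value $\tilde U$ depends only on $D_1,\dots,D_{k-1}$; denote its mean by $U_{k,s}$. Given $(l,t)$, the value $\tilde V$ depends only on $D_l,\dots,D_{L-1}$; denote its mean by $V_{l,t}$. By independence of the gaps,
$$\int\tilde U\tilde V=\sum_{k<l}\ \sum_{s\ge0,\,t\ge n'}U_{k,s}V_{l,t}K_{kl}(s,t),$$
where
$$K_{kl}(s,t)=P\big(D_k+\dots+D_{l-1}=s+t,\ D_k>s,\ D_{l-1}>t-n'\big).$$
Put $\bar F(s)=P(D>s)$, and set
$$x_{k,s}=U_{k,s}\bar F(s)^{1/2}\quad(k<L),\qquad y_{l,t}=V_{l,t}\bar F(t-n')^{1/2}\quad(l>1).$$
Jensen's inequality gives $\sum_{k,s}x_{k,s}^2\le\int\tilde U^2$ and $\sum_{l,t}y_{l,t}^2\le\int\tilde V^2$.

Since $s+t+m>n$, definition (10) shows that every $r\ge(s+t)/L$ satisfies
$$\gamma_L(r)\le g:=\frac{q(n)}{\pi L^2(s+t)} .$$

If $l=k+1$, then
$$K_{kl}(s,t)\le g\,P(D\ge s+t)\le g\min\big(\bar F(s),\bar F(t-n')\big).$$

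If $l>k+1$, then on the event defining $K_{kl}$ some $D_i$ with $k\le i<l$ is at least $(s+t)/L$. Fix $i$ and condition on the other gaps. Then $D_i$ must take a specified value $r\ge(s+t)/L$, which has probability at most $g\,P(D\ge r)$.

When $i=k$ we need $r>s$, so $P(D\ge r)\le\bar F(s)$. When $i=l-1$ we similarly have $P(D\ge r)\le\bar F(t-n')$. The constraints on the end gaps other than $D_i$ supply the remaining factors. So each $i$ contributes at most $g\bar F(s)\bar F(t-n')$.

In both cases,
$$K_{kl}(s,t)\le\frac{q(n)}{\pi L}\cdot\frac{\bar F(s)^{1/2}\bar F(t-n')^{1/2}}{s+t}.$$
Hilbert's inequality [21, Chapter IX] states that $\sum_{s\ge0,\,t\ge1}x_sy_t/(s+t)\le\pi\|x\|_2\|y\|_2$. Applying it, and then Cauchy–Schwarz in $k$ and in $l$, gives
$$\int\tilde U\tilde V\le\frac{q(n)}L\sum_k\|x_{k,\cdot}\|_2\sum_l\|y_{l,\cdot}\|_2\le q(n)\Big(\int\tilde U^2\Big)^{1/2}\Big(\int\tilde V^2\Big)^{1/2}.\qquad∎$$

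It remains to pass from single pieces to arbitrary functionals. We use the Fock space identity of Last and Penrose [22, Theorem 1.1]. For square-integrable functionals $F,G$ of a Poisson process with $\sigma$-finite intensity $\hat\mu$,
$$\operatorname{Cov}(F,G)=\sum_{k\ge1}\frac1{k!}\langle F_k,G_k\rangle_{L^2(\hat\mu^k)},$$
where
$$F_k(\omega^1,\dots,\omega^k)=E\sum_{A\subset\{1,\dots,k\}}(-1)^{k-|A|}F\Big(\Pi+\sum_{i\in A}\delta_{\omega^i}\Big).$$

Let $F$ be a bounded function of $(X_t)_{t\le0}$, and let $G$ be a bounded function of $(X_t)_{t\ge n}$. The kernel $F_k$ depends only on the past views of its arguments, and it vanishes if one of these views is empty. The image of $\hat\mu$ on nonempty views is $\sigma$-finite, because the pieces with a word at a given position have finite measure. Hence $F_k\in\mathcal H_-^{\otimes k}$. Likewise $G_k\in\mathcal H_+^{\otimes k}$.

By Lemma 7, the product of the orthogonal projections onto $\mathcal H_-$ and $\mathcal H_+$ has norm at most $q(n)$. Its $k$th tensor power has norm at most $q(n)^k\le q(n)$. Therefore
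$$|\operatorname{Cov}(F,G)|\le q(n)\sum_{k\ge1}\frac{\|F_k\|_2\|G_k\|_2}{k!}\le q(n)\sqrt{\operatorname{Var}F\,\operatorname{Var}G}.$$
Bounded functions are dense in $L^2$, so $\rho(n)\le q(n)$. ∎
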